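\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathrm X}
\newcommand{\BMO}{\mathrm{BMO}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The commutator theorem on stratified Lie groups]
{A short proof of the commutator theorem for Riesz transforms
on stratified nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Duong, Li, Li and Wick that, on a
stratified nilpotent Lie group, the $L^p$ operator norm of the commutator of a
function $b$ with any one Riesz transform is comparable to the BMO norm of $b$.
One integration by parts shows that the Riesz kernel is positive at an explicit
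point. Commuting a second time, with the sign of $b-b_B$, then yields the mean
oscillation of $b$ on a ball $B$ from a single pointwise inequality. This
applies directly to complex-valued, locally integrable $b$, and involves no
factorisation, no median and no error term.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Our purpose is to give an elementary proof that the commutator with a single
Riesz transform characterises BMO on a stratified nilpotent Lie group, together
with the lower bound for the Riesz kernel on which this rests.

On $\mathbb R^n$, the characterisation of BMO by the commutators
$[b,R_j]f=bR_jf-R_j(bf)$ is due to Coifman, Rochberg and Weiss \cite{CRW}.
Janson \cite{J} and Uchiyama \cite{U} showed that one Riesz transform is enough.
On a stratified group the Riesz kernels have no closed form in general, and the
theorem was proved by Duong, H.-Q.~Li, J.~Li and Wick \cite{DLLW}. The upper
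bound for the commutator belongs to general Calder\'on--Zygmund theory (see
\cite{BC}), so the issue is the lower bound. In \cite{DLLW} it comes from an
iteratively constructed weak factorisation of the Hardy space $H^1$, by way of
the atomic decomposition, the Riesz transform characterisation of $H^1$
\cite{CG}, and $H^1$--BMO duality.

Shorter routes are now known. The median method of Lerner, Ombrosi and
Rivera-R\'{\i}os \cite{LOR}, refined by Hyt\"onen \cite{H}, was brought to
stratified groups in \cite{DLLWW} and to spaces of homogeneous type in
\cite{DGKLWY}; see also \cite[Section 4.1]{GLS}. There $b$ is real-valued, a
case to which one can reduce when the kernel is real. One takes two balls on
whose product the kernel has constant sign, chooses a median of $b$ on one of
them, cuts both balls at that level, estimates the two opposite pairs of pieces,
and then returns from the median to the mean.

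For complex-valued $b$ and complex kernels, Hyt\"onen's approximate weak
factorisation \cite{H,GLS} chooses the balls so that the kernel is nearly
constant, and absorbs the resulting error. Wei and Zhang \cite{WZ} replace the
median by a theorem on partitioning a planar measure into quadrants. Most
recently, Jinsong Li and Kangwei Li \cite{LL} have combined absorption with a
division into cases, in an argument that also covers iterated commutators.

The proof below needs none of these devices. Let $\G$ be a stratified nilpotent
Lie group of homogeneous dimension $Q$, with sub-Laplacian
$\Delta=\sum_{j=1}^n\X_j^2$ and Riesz transforms $R_j=\X_j(-\Delta)^{-1/2}$, and
let $K_j(x,y)$ be the kernel of $R_j$. Balls are defined by a homogeneous norm
$\rho$, and
\[
\|b\|_{\BMO(\G)}=\sup_B\frac1{|B|}\int_B|b(x)-b_B|\,dx,
\qquad b_B=\frac1{|B|}\int_B b(x)\,dx .
\]
The remaining notation is fixed in Section 2. The first result contains
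\cite[Theorem 1.1]{DLLW}, with an explicit choice of the point $g_*$.

\begin{theorem}\label{thm:kernel}
Let $1\le j\le n$ and put $\omega=\exp\big(\X_j/\rho(\exp\X_j)\big)$. There are
constants $0<\varepsilon_o<1$ and $\kappa>0$ with the following property. For
all $g\in\G$ and $r>0$, the point $g_*=g\,\delta_r(\omega)$ satisfies
$\rho(g,g_*)=r$, the balls $B(g,\varepsilon_or)$ and $B(g_*,\varepsilon_or)$
have disjoint closures, and
\begin{equation}\label{eq:kernel}
K_j(x,y)\ge\kappa r^{-Q},\qquad
x\in B(g,\varepsilon_or),\quad y\in B(g_*,\varepsilon_or).
\end{equation}
In particular, $R_j(\chi_{B(g_*,\eta r)})(g)\ge\kappa\eta^Q$ for
$0<\eta\le\varepsilon_o$.
\end{theorem}

The second is the commutator theorem \cite[Theorem 1.2]{DLLW}. As in the later
papers cited above, $b$ is not assumed in advance to lie in $\BMO(\G)$.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $1\le j\le n$. For every complex-valued
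$b\in L^1_{\rm loc}(\G)$,
\[
\frac{\kappa\varepsilon_o^Q}{2}\,\|b\|_{\BMO(\G)}
\le\|[b,R_j]:L^p(\G)\to L^p(\G)\|
\le C_p\|b\|_{\BMO(\G)},
\]
where $\kappa$ and $\varepsilon_o$ are as in Theorem \ref{thm:kernel} and $C_p$
does not depend on $b$.
\end{theorem}

The idea for the lower bound is to commute once more. Given a ball $B$, let
$\sigma$ be the complex conjugate of the sign of $b-b_B$. Since $|\sigma|\le1$,
the norm of $[\sigma,[b,R_j]]$ is at most twice that of $[b,R_j]$. Its kernel is
\[
\big(\sigma(x)-\sigma(y)\big)\big(b(x)-b(y)\big)K_j(x,y).
\]
The real part of the factor in front of $K_j$ is nonnegative everywhere, and for
each $y$ its average over $x\in B$ is at least the mean oscillation of $b$ on
$B$. It therefore suffices to integrate this kernel over the two balls of
Theorem \ref{thm:kernel}.

Some ingredients are borrowed. The idea of examining the Riesz transform along
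the curve $\exp(s\X_j)$ comes from \cite[Lemma 3.1]{DLLW}, where
$K_j\not\equiv0$ is obtained by contradiction from two-sided heat kernel bounds.
Testing with the sign of $b-b_B$ is classical \cite{J}, and in \cite{LL} this
sign and an indicator function are the test functions in two separate cases. The
nonnegativity just mentioned is the monotonicity of $z\mapsto z/|z|$, familiar
from Kato's inequality \cite{K}. The closest earlier argument is the median
method, which uses the same information \eqref{eq:kernel} about the kernel. What
appears to be new is the use of the double commutator, through which the
identity $\int_B(b-b_B)=0$ takes the place of any information on the level sets
of $b$.

Section 2 lists the standard facts that we use. Theorem \ref{thm:kernel} is
proved in Section 3 and Theorem \ref{thm:main} in Section 4.

\section{Preliminaries on stratified nilpotent Lie groups $\G$}

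Our general reference is \cite{FS}. The group $\G$ is connected and simply
connected, with identity $o$, and its Lie algebra of left-invariant vector
fields is $V_1\oplus\dots\oplus V_k$, where $[V_1,V_i]=V_{i+1}$ and
$V_{k+1}=\{0\}$. We fix a basis $\X_1,\dots,\X_n$ of $V_1$. The dilations
$\delta_r$, $r>0$, are the automorphisms with
$\delta_r(\exp\X)=\exp(r^i\X)$ for $\X\in V_i$, and $Q=\sum_i i\dim V_i$.

We also fix a homogeneous norm $\rho$. It is continuous, positive away from $o$,
and satisfies $\rho(g^{-1})=\rho(g)$ and $\rho(\delta_rg)=r\rho(g)$. Put
$\rho(g,x)=\rho(g^{-1}x)$ and $B(g,r)=\{x:\rho(g,x)<r\}$. The balls centred at
$g$ are relatively compact and form a neighbourhood base at $g$. Haar measure is
normalised so that $|B(g,r)|=r^Q$.

The convolution kernel of $e^{t\Delta}$ is
$h_t(g)=t^{-Q/2}h(\delta_{1/\sqrt t}\,g)$, where $h$ is a positive Schwartz
function \cite{FS,VSC}. The Riesz kernel is $K_j(x,y)=K_j(y^{-1}x)$, where for
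$g\ne o$
\begin{equation}\label{eq:formula}
K_j(g)=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\,\X_jh_t(g)\,dt
=\frac2{\sqrt\pi}\int_0^\infty s^{Q-1}(\X_jh)(\delta_sg)\,ds ;
\end{equation}
the second form comes from the substitution $s=t^{-1/2}$. Thus $K_j$ is
real-valued and continuous on $\G\setminus\{o\}$, and
$K_j(\delta_rg)=r^{-Q}K_j(g)$.

The operator $R_j$ is a Calder\'on--Zygmund operator \cite{CG,FS}. In particular
it is bounded on $L^p(\G)$ for $1<p<\infty$ and of weak type $(1,1)$, and
$R_jf(x)=\int K_j(x,y)f(y)\,dy$ off the support of any compactly supported
$f\in L^1(\G)$. Hence, if $b\in L^1_{\rm loc}(\G)$ and $f$ belongs to the space
$L^\infty_c(\G)$ of bounded, compactly supported functions, then $[b,R_j]f$ is
defined almost everywhere, and
\begin{equation}\label{eq:off}
[b,R_j]f(x)=\int_\G\big(b(x)-b(y)\big)K_j(x,y)f(y)\,dy
\quad\text{for a.e. }x\notin\operatorname{supp}f .
\end{equation}

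The next two facts are used only for the classical upper bound.

\smallskip
\noindent(JN) \emph{The John--Nirenberg inequality} \cite[Chapter 5]{FS}. There
are $\gamma,A>0$ such that $|B|^{-1}\int_Be^{\gamma|b-b_B|}\le A$ for every ball
$B$ and every $b$ with $\|b\|_{\BMO(\G)}\le1$.

\smallskip
\noindent(W) \emph{The weighted bound for Calder\'on--Zygmund operators} (see
\cite{AV,Lo} for spaces of homogeneous type). If $1<p<\infty$ and the weight $w$
satisfies
\[
[w]_{A_p}:=\sup_B\,w_B\,\big((w^{-1/(p-1)})_B\big)^{p-1}\le M,
\]
then the norm of $R_j$ on $L^p(w)$ is at most a constant $C(p,M)$.

\smallskip
\noindent\textbf{Notation.} We write $p'=p/(p-1)$. The operator norm in Theorem
\ref{thm:main}, shortened to $\|[b,R_j]\|_{p\to p}$, is the supremum of
$\|[b,R_j]f\|_p$ over $f\in L^\infty_c(\G)$ with $\|f\|_p\le1$; it may be
infinite. All constants may depend on $\G$, $\rho$ and the chosen basis of $V_1$.

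\section{Lower bound for the Riesz kernel and proof of Theorem \ref{thm:kernel}}

A horizontal ray is both an orbit of the dilations and an integral curve of a
left-invariant vector field. On such a ray we can integrate by parts in
\eqref{eq:formula}.

\begin{lemma}\label{lem:point}
For $1\le j\le n$ we have $K_j(\exp(-\X_j))>0$.
\end{lemma}

\begin{proof}
The function $\varphi(s)=h(\exp(-s\X_j))$ is positive and rapidly decreasing,
and $\varphi'(s)=-(\X_jh)(\delta_s\exp(-\X_j))$ for $s>0$. By
\eqref{eq:formula},
\[
\frac{\sqrt\pi}2K_j(\exp(-\X_j))=-\int_0^\infty s^{Q-1}\varphi'(s)\,ds=
\begin{cases}
(Q-1)\int_0^\infty s^{Q-2}\varphi(s)\,ds,&Q\ge2,\\[2pt]
\varphi(0),&Q=1,
\end{cases}
\]
which is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
The point $\omega$ is the dilate of $\exp\X_j$ with $\rho(\omega)=1$. By Lemma
\ref{lem:point} and homogeneity,
$\kappa:=\frac12K_j(o,\omega)=\frac12K_j(\omega^{-1})$ is positive. By
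continuity there is $0<\varepsilon_o<1$ such that $B(o,\varepsilon_o)$ and
$B(\omega,\varepsilon_o)$ have disjoint closures and $K_j\ge\kappa$ on
$B(o,\varepsilon_o)\times B(\omega,\varepsilon_o)$. The homeomorphism
$x\mapsto g\,\delta_r(x)$ sends $o$ to $g$ and $\omega$ to $g_*$. It multiplies
$\rho(x,y)$ by $r$ and $K_j(x,y)$ by $r^{-Q}$. This proves the assertions up to
and including \eqref{eq:kernel}. For the last one, take $x=g$ in
\eqref{eq:kernel} and integrate over $y\in B(g_*,\eta r)$.
\end{proof}

\section{Estimates for the commutator and proof of Theorem \ref{thm:main}}

\subsection{The upper bound}
This half of the theorem is quoted from the literature in \cite{DLLW}. For
completeness we recall the Cauchy integral argument of \cite{CRW}.

\begin{proposition}\label{prop:upper}
If $b\in\BMO(\G)$ and $1<p<\infty$, then
$\|[b,R_j]\|_{p\to p}\le C_p\|b\|_{\BMO(\G)}$.
\end{proposition}

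\begin{proof}
By linearity we may take $b$ real. Suppose first that $b$ is bounded and, by
scaling, that $\|b\|_{\BMO(\G)}\le1$. Then $F(z)=e^{zb}R_je^{-zb}$ is an entire
function with values in the bounded operators on $L^p(\G)$, and
$F'(0)=[b,R_j]$. The norm of $F(z)$ equals the norm of $R_j$ on $L^p(w)$, where
$w=e^{p(\Re z)b}$. For $|z|=\tau:=\gamma/\max(p,p')$, (JN) gives
\[
[w]_{A_p}=\sup_B\big(e^{p(\Re z)(b-b_B)}\big)_B
\Big(\big(e^{-p'(\Re z)(b-b_B)}\big)_B\Big)^{p-1}\le A^p .
\]
By (W) and Cauchy's estimate, $\|F'(0)\|_{p\to p}\le C(p,A^p)/\tau$.

For unbounded $b$, the truncations $b_m=\max(-m,\min(b,m))$ satisfy
$\|b_m\|_{\BMO(\G)}\le2\|b\|_{\BMO(\G)}$. If $f\in L_c^\infty(\G)$, then
$b_mf\to bf$ in $L^p(\G)$, since $b\in L^p_{\rm loc}(\G)$ by (JN). Hence
$[b_m,R_j]f\to[b,R_j]f$ almost everywhere along a subsequence, and Fatou's lemma
finishes the proof.
\end{proof}

\subsection{The lower bound}
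Here we use only Theorem \ref{thm:kernel} and the formula \eqref{eq:off}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:upper}, only the first inequality remains. Write an
arbitrary ball as $B=B(g,\varepsilon_or)$ and let $B_*=B(g_*,\varepsilon_or)$.
Then $|B_*|=|B|$, and \eqref{eq:kernel} reads
\begin{equation}\label{eq:positive}
K_j(x,y)\ge\frac{\kappa\varepsilon_o^Q}{|B_*|}>0,\qquad x\in B,\ y\in B_* .
\end{equation}
Define $u=b-b_B$ and $\sigma=\bar u/|u|$ on $\G$, with $\sigma=0$ where $u=0$.
Since $\sigma u=|u|$,
\[
\big(\sigma(x)-\sigma(y)\big)\big(b(x)-b(y)\big)
=\big[|u(x)|-\sigma(y)u(x)\big]+\big[|u(y)|-\sigma(x)u(y)\big].
\]
Both brackets have nonnegative real part, because $|\sigma|\le1$. Therefore
\begin{equation}\label{eq:sign}
\Re\Big(\big(\sigma(x)-\sigma(y)\big)\big(b(x)-b(y)\big)\Big)
\ge|u(x)|-\Re\big(\sigma(y)u(x)\big)\ge0 .
\end{equation}
Multiply \eqref{eq:positive} by \eqref{eq:sign} and integrate over
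$B\times B_*$. The integrals converge absolutely, as $K_j$ is bounded there. The
term $\sigma(y)u(x)$ integrates to zero, as $\int_Bu=0$. Using \eqref{eq:off}
and then H\"older's inequality, we obtain
\begin{align*}
\kappa\varepsilon_o^Q\int_B|b-b_B|
&\le\Re\int_B\int_{B_*}\big(\sigma(x)-\sigma(y)\big)\big(b(x)-b(y)\big)
K_j(x,y)\,dy\,dx\\
&=\Re\int_B\Big(\sigma\,[b,R_j](\chi_{B_*})-[b,R_j](\sigma\chi_{B_*})\Big)\\
&\le2\,\|[b,R_j]\|_{p\to p}\,|B_*|^{1/p}|B|^{1/p'} .
\end{align*}
Dividing by $2|B|$ and taking the supremum over $B$ proves the theorem.
\end{proof}

\end{document}
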